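\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hyp}[1]{{\rm\textbf{(#1)}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
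\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{A sharp geometric condition on the initial data for the Yudovich theory of density-dependent incompressible fluids}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the planar density-dependent incompressible Euler equations for Lipschitz densities $\rho$ and bounded vorticities. Fanelli obtained existence and uniqueness in this class under an \textsl{a priori} bound on $\p_Xu$, where $u$ is the velocity and $X=\nabla^\perp\rho$, and asked which data produce such a bound. We introduce an Osgood-type condition on the initial datum alone. At each point, it compares the size of $\nabla\rho_0$ with the distance of the datum, scale by scale, from one-dimensional configurations. We establish:
\begin{enumerate}[(i)]
\item \emph{existence}: under this condition, $\p_Xu$ stays bounded and a Yudovich-type solution exists locally in time; the condition allows non-Lipschitz velocities, and it is propagated by the flow;
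\item \emph{uniqueness}, with no geometric hypothesis, even among solutions with rough density and unbounded vorticity;
\item \emph{optimality}: a monotone bound on the above distances guarantees local existence for all the data which obey it if, and only if, it satisfies the Osgood-type condition.
\end{enumerate}
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 76B03, 35A01, 35A02, 35R25 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Euler equations; variable density; Yudovich solutions; flatness; Osgood condition; non-existence.}

\section{Introduction}\label{s:intro}

The density $\rho$, the velocity $u$ and the pressure $\Pi$ of an inviscid incompressible fluid filling the plane obey the system
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\p_t\rho+u\cdot\nabla\rho=0\\[.5ex]
\rho\,\p_tu+\rho\,(u\cdot\nabla)u+\nabla\Pi=0\\[.5ex]
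\dive u=0\,,
\end{array}\right.
\qquad\qquad(\rho,u)_{|t=0}=(\rho_0,u_0)\,.
\end{equation}
The density will always be bounded away from zero. The vorticity $\om:=\p_1u^2-\p_2u^1$ and the vector field $X:=\nabla^\perp\rho$ then satisfy
\begin{equation}\label{eq:vort}
\p_t\om+u\cdot\nabla\om=G\cdot X\,,\qquad\p_tX+(u\cdot\nabla)X=\p_Xu\,,\qquad\mbox{where}\quad G:=\rho^{-2}\nabla\Pi\,.
\end{equation}
A bounded vorticity only gives a log-Lipschitz velocity, which may stretch $X$ at an unbounded rate, and $X$ feeds back into the vorticity. Our aim is to determine how much structure the initial datum needs in order for $\om$ and $X$ to remain bounded for a positive time.

\subsection{Yudovich theory, with and without density variations}\label{ss:known}

For constant density, Yudovich \cite{Yud} proved global existence and uniqueness for bounded vorticities. For variable density, local well-posedness was proved by Danchin \cite{D} and by Danchin and Fanelli \cite{DF} in Besov spaces of Lipschitz functions, down to the endpoint $B^1_{\infty,1}$. Fanelli \cite{F12} treated data with striated regularity, in the sense of Chemin \cite{Ch}, along a non-degenerate family of H\"older vector fields. Suleiman \cite{Su} recently worked in scale-invariant H\"older spaces, under a rotational symmetry. In all these results the velocity is Lipschitz. On singularity formation in finite time, see the recent preprints \cite{CLM} (with a force) and \cite{Blow}.

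Below the Lipschitz threshold, the closest work to ours is that of Fanelli \cite{F}. He takes $\rho_0\in W^{1,\infty}$, $u_0\in L^2$ and $\om_0\in L^{p_0}$, with $2<p_0\leq4$, and \emph{assumes} that the smooth solutions issued from a regularisation of the datum live on a common interval $[0,T]$ and satisfy
\begin{equation}\label{eq:apriori}
\sup_n\int_0^T\|\p_{X_n}u_n\|_{L^\infty}\dd t<+\infty\,.
\end{equation}
He shows that a subsequence then converges to a solution with Lipschitz density, whose vorticity is bounded if $\om_0$ is \cite[Theorems 2.3 and 2.8]{F}. In the latter case, he proves uniqueness among such solutions with $\p_Xu\in L^1_T(L^\infty)$ \cite[Theorem 2.9]{F}. The problem of characterising the non-Lipschitz data for which \eqref{eq:apriori} holds, or even of giving examples, is left open in \cite[Remark 2.7]{F}.

Related results are available for the inviscid Boussinesq system. Hassainia and Hmidi \cite{HH} solved it for singular vortex patches when the density is constant near the singular set, and Hmidi, Houamed and Zerguine \cite{HHZ} relaxed this to a flatness condition on the density. The idea that smallness of $\nabla\rho_0$ can compensate for a singularity of the velocity comes from those papers. On the negative side, ill-posedness in $L^\infty$ was studied in \cite{EM,BHI}. We also mention the work of Soler \cite{So} on homogeneous vortex patches whose boundary has critical regularity.

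\subsection{Motivation of the hypothesis}\label{ss:motiv}

Call a function a \emph{layer} if its derivative in some direction is constant. Layers are compatible with the dynamics, as in the classical exact solutions of Kelvin and of Craik and Criminale \cite{CC}. Moreover, a divergence-free layer with bounded vorticity is Lipschitz.

Fix a point $x$, and let $\mu_j$ be the distance of the datum from a layer, at scale $2^{-j}$ around $x$. Let $e^{V(t)}$ be the distortion undergone by the particle issued from $x$. One expects the distance at time $t$ to be at most $\min\{1,e^V\mu_j\}$, and each scale to contribute that amount to the velocity gradient. Up to constants, this gives
\begin{equation}\label{eq:heur}
V'\leq\sum_{j\geq0}\min\{1,e^V\mu_j\}\,.
\end{equation}
The density gradient carried by the particle is at most $e^V|\nabla\rho_0(x)|$. It is therefore harmless until $V$ reaches the level $1+\log^+(1/|\nabla\rho_0(x)|)$. Our hypothesis is that the time which \eqref{eq:heur} needs to reach that level is bounded from below, uniformly in $x$.

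\subsection{Overview of the main results}\label{ss:over}

Theorem \ref{th:exist} shows that this hypothesis implies \eqref{eq:apriori}, even with a bound which is uniform in time. It thus turns the conditional existence theorem of \cite{F} into an unconditional one. A simple special case is
\[
\rho_0\in C^{1,\alpha}\qquad\mbox{and}\qquad\p_{X_0}u_0\in C^\alpha\,,
\]
with no non-degeneracy of $X_0=\nabla^\perp\rho_0$. Constant densities, striated data and data in $B^1_{\infty,1}$ are other special cases. Theorem \ref{th:unique} removes the geometric hypothesis from the uniqueness statement. Theorem \ref{th:sharp} shows that \eqref{eq:heur} can be saturated, so that our hypothesis is the exact threshold for local existence among monotone conditions on the distances $\mu_j$. The restriction $p_0\leq4$ is not needed anywhere.

The main tool is a rigorous form of \eqref{eq:heur} along a \emph{single} trajectory (Proposition \ref{p:prop}). It may be seen as a pointwise, endpoint version of Chemin's theorem \cite{Ch}. Several of its ingredients are borrowed from elsewhere: the distances are analogues of Jones' $\beta$-numbers \cite{J}, their slowly varying majorants are modelled on Tao's frequency envelopes \cite{T}, and the Campanato iteration around one-dimensional profiles is familiar from the theory of laminates, see \textsl{e.g.} \cite{Do}. The counterexample uses the hyperbolic scenario of Bahouri and Chemin \cite{BC}, a variant of the key lemma of Kiselev and \v Sver\'ak \cite{KS}, and the action of large scales on small ones, as in Elgindi and Jeong \cite{EJ}.

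\subsection*{Organisation of the paper}
The assumptions and the statements are in Section \ref{s:results}. Section \ref{s:bounds} proves uniform bounds for smooth solutions, and Section \ref{s:conv} passes to the limit. Uniqueness is proved in Section \ref{s:unique}, and optimality in Section \ref{s:sharp}.

\subsection*{Notation}
We write $v^\perp=(-v^2,v^1)$, $\nabla^\perp=(-\p_2,\p_1)$ and $\p_Yf=(Y\cdot\nabla)f$. The Jacobian matrix of $u$ is $Du$, and matrices carry the operator norm. The ball of centre $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. For a unit vector $\tau$, we denote by $Q(x,r,\tau)$ the open square of centre $x$ and side $2r$, with two sides parallel to $\tau$. The norm of $H^{-1}(Q)$ is dual to the norm $\|\nabla\phi\|_{L^2}$ on $H^1_0(Q)$. We abbreviate $L^q([0,T];\mathfrak B)$ to $L^q_T(\mathfrak B)$. Finally, we fix a radial function $\vphi\in C^\infty_c(B_1)$, non-negative and of integral $1$, and set $\vphi_r=r^{-2}\vphi(\cdot/r)$.

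\section{Basic assumptions and main results}\label{s:results}

\subsection{Assumptions on the initial datum}

The first three assumptions describe the Yudovich class.
\begin{itemize}
\item[\bf(A1)] One has $0<\rho_*\leq\rho_0\leq\rho^*$ and $\nabla\rho_0\in L^\infty(\R^2)$.
\item[\bf(A2)] One has $u_0\in L^2(\R^2)$, $\dive u_0=0$ and $\om_0\in L^{p_0}(\R^2)$, for some $p_0\in\,]2,+\infty[\,$.
\item[\bf(A3)] One has $\om_0\in L^\infty(\R^2)$.
\end{itemize}
For existence alone, the last one can be weakened as follows.
\begin{itemize}
\item[\bf(A3')] The vorticity $\om_0$ is bounded on $\supp\nabla\rho_0+B_{r_*}$, for some $r_*>0$.
\end{itemize}

\begin{defin}\label{d:sol}
A \emph{solution} on $[0,T]$ is a triplet $(\rho,u,\nabla\Pi)$ with the following properties. The density lies between two positive constants, $\nabla\Pi\in L^\infty_T(L^2)$, and $u\in L^\infty_T(L^2\cap W^{1,p})$ for some $p\in\,]2,+\infty[\,$. The equations
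\[
\p_t\rho+\dive(\rho u)=0\,,\qquad\p_tu+(u\cdot\nabla)u+\rho^{-1}\nabla\Pi=0\,,\qquad\dive u=0
\]
and the initial conditions hold in the weak sense. The solution is of \emph{Yudovich type} if, in addition, $\nabla\rho$ and $\om$ belong to $L^\infty([0,T]\times\R^2)$.
\end{defin}

For any solution, $u$ is bounded and $(u\cdot\nabla)u$ belongs to $L^\infty_T(L^2)$, hence so does $\p_tu$. The solutions of \cite[Theorem 2.8]{F} are of Yudovich type in this sense.

\subsection{Geometry and approximation}

A \emph{$\tau$-layer} is a smooth function $\ell$ on $\R^2$, scalar or vector-valued, such that $\p_\tau\ell$ is constant. We set
\[
\beta_f(x,r,\tau):=r^{-2}\inf\big\{\|f-\ell\|_{L^2(Q(x,r,\tau))}\;:\;\ell\mbox{ is a $\tau$-layer}\big\}\,.
\]
By density, the infimum does not change if one allows all the functions $(\tau\cdot y)\,\xi+g(\tau^\perp\cdot y)$, with $\xi$ constant and $g\in L^2_{\rm loc}$. The Poincar\'e inequality on segments parallel to $\tau$ gives, for any constant $\xi$,
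\begin{equation}\label{eq:poinc}
\beta_f(x,r,\tau)\leq C\,r^{-1}\,\|\p_\tau f-\xi\|_{L^2(Q(x,r,\tau))}\,.
\end{equation}

\begin{defin}\label{d:layered}
A \emph{profile} is a sequence $\mu=(\mu_j)_{j\geq0}$ in $]0,1]$ such that $\mu_0=1$ and $2^{-1/2}\leq\mu_{j+1}/\mu_j\leq2^{1/2}$. The couple $(\rho,u)$ is \emph{$(K,\mu)$-layered at $x$} if there are unit vectors $(\tau_j)_{j\geq0}$ such that
\begin{equation}\label{eq:layered}
\forall\,j\geq0\,,\qquad\beta_\rho(x,2^{-j},\tau_j)+\beta_u(x,2^{-j},\tau_j)+|\tau_j-\tau_{j+1}|\leq K\mu_j\,.
\end{equation}
\end{defin}

For a profile $\mu$, $V\geq0$ and $\de>0$, we define
\[
N_\mu(V):=\sum_{j\geq0}\min\{1,e^V\mu_j\}\,,\qquad L(\de):=1+\log^+\frac1\de\,,\qquad\mc T(\mu,\de):=\int_0^{L(\de)}\frac{{\rm d}V}{N_\mu(V)}\,,
\]
with the convention $1/\infty=0$. The function $N_\mu$ is non-decreasing, and $1\leq N_\mu(V)\leq e^VN_\mu(0)$. Therefore
\begin{equation}\label{eq:T-bounds}
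\max\Big\{\frac1{2N_\mu(0)}\,,\,\frac{L(\de)}{N_\mu(L(\de))}\Big\}\leq\mc T(\mu,\de)\leq\frac{L(\de)}{N_\mu(0)}\leq L(\de)\,.
\end{equation}
Our geometric assumption is the following.
\begin{itemize}
\item[\bf(AG)] There are $K\geq1$ and $T_0>0$ with this property: at almost every $x$ such that $\nabla\rho_0(x)\neq0$, the datum is $(K,\mu)$-layered for some profile $\mu$, depending on $x$, which satisfies
\[
\mc T\big(\mu,|\nabla\rho_0(x)|\big)\geq T_0\,.
\]
\end{itemize}
No regularity with respect to $x$ is asked of the profiles or of the directions.

We approximate the datum by $(\rho_{0,n},u_{0,n}):=\vphi_{2^{-n}}*(\rho_0,u_0)$, for $n\geq2$. We use two known facts about these smooth data. First, by the local theory of \cite{D,DF}, in the form recalled in \cite[Section 1.1]{F25}, there is a unique maximal solution $(\rho_n,u_n,\nabla\Pi_n)$ on an interval $[0,T_n[\,$. It is continuous in time with values in $W^{k,\infty}$ for all $k$, with $u_n\in C^1([0,T_n[\,;L^2)$ and $\nabla\Pi_n\in C([0,T_n[\,;L^2)$. We call such solutions \emph{smooth}. Second, by Fanelli's blow-up criterion \cite{F25}, with $X_n:=\nabla^\perp\rho_n$,
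\begin{equation}\label{eq:criterion}
T_n<+\infty\qquad\Longrightarrow\qquad\int_0^{T_n}\|\p_{X_n}u_n\|_{L^\infty}\dd t=+\infty\,.
\end{equation}

\subsection{Statement of the main results}

\begin{thm}\label{th:exist}
Assume \hyp{A1}, \hyp{A2}, \hyp{A3} and \hyp{AG}. Let $M_0$ be an upper bound for $K$, $1/\rho_*$, $\rho^*$, $\|\nabla\rho_0\|_{L^\infty}$, $\|u_0\|_{L^2}$ and $\|\om_0\|_{L^{p_0}\cap L^\infty}$. There is a constant $C=C(M_0,p_0)$ such that the following holds, with $T:=T_0/C$.
\begin{enumerate}[\rm(i)]
\item For all $n$ one has $T_n>T$ and, on $[0,T]$,
\begin{equation}\label{eq:main}
\|\nabla\rho_n(t)\|_{L^\infty}+\|\om_n(t)\|_{L^{p_0}\cap L^\infty}\leq C\,,\qquad\|\p_{X_n}u_n(t)\|_{L^\infty}\leq C/T_0\,.
\end{equation}
In particular, \eqref{eq:apriori} holds.
\item The whole sequence $(\rho_n,u_n)$ converges locally uniformly on $[0,T]\times\R^2$ to a Yudovich-type solution of \eqref{eq:E}, which also satisfies \eqref{eq:main}.
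\item For all $t\in[0,T]$, the couple $(\rho(t),u(t))$ satisfies \hyp{AG}, with constants $C$ and $T_0/2$.
\end{enumerate}
\end{thm}

If $\rho_0$ is constant, then \hyp{AG} holds for every $T_0$, and one recovers Yudovich's global result. Here are other concrete cases.

\begin{cor}\label{c:classes}
Assume \hyp{A1}, \hyp{A2} and \hyp{A3}, and let $0<\alpha<1$. Each of the following conditions implies \hyp{AG}, hence the conclusions of Theorem \ref{th:exist}:
\begin{enumerate}[\rm(a)]
\item $\rho_0\in C^{1,\alpha}(\R^2)$ and $\p_{X_0}u_0\in C^\alpha(\R^2)$;
\item there are $k\geq0$ and a family $\mc F$ of vector fields such that
\[
\sup_{Y\in\mc F}\big(\|Y\|_{C^\alpha}+\|\p_Y\rho_0\|_{C^\alpha}+\|\p_Yu_0\|_{C^\alpha}\big)<+\infty
\]
and $\sup_{Y\in\mc F}|Y|\geq|\nabla\rho_0|^k$ almost everywhere on $\{\nabla\rho_0\neq0\}$;
\item $\rho_0$ and $u_0$ belong to $B^1_{\infty,1}(\R^2)$.
\end{enumerate}
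\end{cor}

\begin{ex}
Let $u_0=\nabla^\perp\big(\psi(x)\,x_1x_2\log|x|\big)$, where $\psi\in C_c^\infty$ equals $1$ near the origin. Then $\om_0$ is bounded, but $\nabla u_0$ is not. Condition (a) holds for every $\rho_0\in W^{2,\infty}$ with $\nabla\rho_0(0)=0$, because $|\nabla\p_{X_0}u_0|\leq C\log(1/|x|)$ near $0$.
\end{ex}

The next statement is an unconditional counterpart of \cite[Theorem 2.3]{F}.

\begin{thm}\label{th:unbounded}
Assume \hyp{A1}, \hyp{A2}, \hyp{A3'} and \hyp{AG}. Then there is $0<T<\inf_nT_n$ such that $\nabla\rho_n$ and $\p_{X_n}u_n$ are bounded in $L^\infty_T(L^\infty)$, and $\om_n$ is bounded in $L^\infty_T(L^{p_0})$. A subsequence converges to a solution of \eqref{eq:E} with the same bounds.
\end{thm}

Uniqueness requires no geometric information.

\begin{thm}\label{th:unique}
If \eqref{eq:E} has a Yudovich-type solution on $[0,T]$, then it has no other solution on $[0,T]$, in the sense of Definition \ref{d:sol}, with the same initial datum.
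\end{thm}

To state the converse of Theorem \ref{th:exist}, we call \emph{gauge} a family of profiles $(\mu^\de)_{\de>0}$ such that $\mu^\de_j$ is non-increasing in $j$ and in $\de$. Thus each $\mu^\de$ plays the role of a modulus of continuity, and more is required where the density gradient is larger. A datum \emph{obeys the gauge} if it satisfies \hyp{A1}, \hyp{A2}, \hyp{A3} and, for some $K$, it is $(K,\mu^{|\nabla\rho_0(x)|})$-layered at almost every $x$ such that $\nabla\rho_0(x)\neq0$.

\begin{thm}\label{th:sharp}
For any gauge $(\mu^\de)_{\de>0}$, the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\inf_{0<\de\leq1}\mc T(\mu^\de,\de)>0$;
\item for every datum obeying the gauge, \eqref{eq:apriori} holds for some $0<T\leq\inf_nT_n$;
\item every datum obeying the gauge has a Yudovich-type solution on $[0,T]$, for some $T>0$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:thresholds}
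Theorem \ref{th:sharp} contains three explicit thresholds. Let $m$ be a non-increasing profile, and let $\sigma:\,]0,1]\to\,]0,1]$ be non-decreasing. We define the gauges for $\de\leq1$, and put $\mu^\de=\mu^1$ for $\de>1$.
\begin{itemize}
\item For $\mu^\de=m$, assertion (i) is the Dini condition $\sum_jm_j<+\infty$.
\item The gauge $\mu_j^\de=\min\{1,m_j/\de\}$ measures flatness with the weight $|\nabla\rho_0|$, as $\p_{X_0}$ does. Here (i) holds if and only if $m_j\leq C2^{-\alpha j}$ for some $C,\alpha>0$. No modulus weaker than all the H\"older ones is enough.
\item For $\mu_j^\de=\min\{1,2^{-j/2}/\sigma(\de)\}$, assertion (i) holds if and only if $\sigma(\de)\geq c\,\de^k$ for some $c,k>0$.
\end{itemize}
All three follow from \eqref{eq:T-bounds}. For the necessity in the second one, take $\de=m_j$, so that $N_{\mu^\de}(0)\geq j$. In the third one, $N_{\mu^\de}(V)$ is comparable to $1+V+\log(1/\sigma(\de))$.
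\end{rmk}

\begin{rmk}
Theorem \ref{th:sharp} characterises classes of data. It does not say that \hyp{AG} is necessary for each single datum, and this is false: with $u_0=0$, every Lipschitz density gives a steady solution.
\end{rmk}

\section{Uniform bounds}\label{s:bounds}

\subsection{Estimates at fixed time}\label{ss:static}

Up to Lemma \ref{l:strain}, we consider a divergence-free field $u$ with $|u|+|\om|\leq M$ on $B_8$, and the constants $C$ depend only on $M$. For $0<r\leq1$, define the trace-free matrix
\[
A(r):=\int\vphi_r\,Du\,.
\]
On $B_8$, the field $u$ is the sum of the Biot--Savart field of $\om\mathbf 1_{B_8}$ and of a bounded harmonic field. Hence $Du$ is bounded in ${\rm BMO}(B_6)$. The John--Nirenberg and Morrey inequalities give the classical bounds
\begin{gather}
|A(1)|\leq C\,,\qquad|A(r)-A(r')|\leq C\,,\qquad\|Du-A(r)\|_{L^q(B_{4r})}\leq C\,q\,r^{2/q}\,,\label{eq:bmo}\\
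|u(y)-u(y')-A(r)(y-y')|\leq C\,|y-y'|\,\log\frac{8r}{|y-y'|}\,,\label{eq:LL}
\end{gather}
for $r/2\leq r'\leq r$, $2\leq q<+\infty$ and $y,y'\in B_{2r}$.

We write $Q(r,\tau)=Q(0,r,\tau)$ and $\beta(r,\tau)=\beta_u(0,r,\tau)$. The corresponding quantity for the vorticity is
\[
\gamma(r,\tau):=r^{-2}\inf\big\{\|\om-\varpi\|_{H^{-1}(Q(r,\tau))}\;:\;\varpi\mbox{ smooth},\ \p_\tau\varpi=0\big\}\,.
\]
Using \eqref{eq:LL}, and taking $\varpi=\curl\ell$ or $\varpi=0$, we see that
\begin{equation}\label{eq:gamma}
\gamma(r,\tau)\leq\beta(r,\tau)\leq C\,,\qquad\gamma(r,\tau)\leq C\,r^{-1}\|\om\|_{L^2(Q(r,\tau))}\,.
\end{equation}

We first construct a nearly optimal layer which is divergence-free and Lipschitz. Fix an even function $\chi\in C_c^\infty(]-1,1[)$ of integral $1$. In the basis $(\tau,\tau^\perp)$, write $A(r)\tau=(a,c)$ and define $v=P_{r,\tau}u$ by
\[
v^1(y):=a\,y_1+\int u^1(rs,y_2)\,\chi(s)\dd s\,,\qquad v^2(y):=c\,y_1-a\,y_2+\int\vphi_r\,u^2\,.
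\]
Clearly $\dive v=0$ and $\p_\tau v=A(r)\tau$.

\begin{lemma}\label{l:proj}
Let $Q=Q(r,\tau)$ and $v=P_{r,\tau}u$. Then
\begin{gather}
r^{-2}\|u-v\|_{L^2(Q)}+\big|\big(A(r)-A(r/2)\big)\tau\big|\leq C\,\beta(r,\tau)\,,\label{eq:proj1}\\
r^{-1}|v(y)-u(0)-A(r)y|+|Dv(y)-A(r)|\leq C\qquad\mbox{on }Q\,.\label{eq:proj2}
\end{gather}
\end{lemma}

\begin{proof}
The proof of \eqref{eq:proj1} uses only $\dive u=0$, so we may rescale to $r=1$. Let $\ell=y_1\xi+g(y_2)$ be a layer, and $E=\|u-\ell\|_{L^2(Q)}$. Since $A(s)\tau-\xi=-\int(u-\ell)\,\p_1\vphi_s$, we have $|A(s)\tau-\xi|\leq CE$ for $s=1$ and $s=1/2$. This bounds the second term.

Let $\bar u(y_2)=\int u(s,y_2)\chi(s)\dd s$. As $\chi$ is even, $\|\bar u-g\|_{L^2(-1,1)}\leq CE$. Hence
\[
\|u-y_1A(1)\tau-\bar u\|_{L^2(Q)}\leq CE\,,
\]
which bounds $u^1-v^1$. By incompressibility,
\[
(\bar u^2)'=\int u^1\chi'\dd s=-\xi^1+\int(u^1-\ell^1)\chi'\dd s\,,
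\]
so $\|(\bar u^2)'+a\|_{L^2(-1,1)}\leq CE$. By the Poincar\'e inequality, $\|u^2-cy_1+ay_2-b\|_{L^2(Q)}\leq CE$ for some constant $b$. Integrating against $\vphi$ gives $|b-\int\vphi\,u^2|\leq CE$, and \eqref{eq:proj1} follows.

For \eqref{eq:proj2}, note that $P_{r,\tau}$ is linear and preserves affine divergence-free fields. Thus $v-u(0)-A(r)y=P_{r,\tau}\tilde u$, where $\tilde u=u-u(0)-A(r)y$. For $\tilde u$ one has $a=c=0$, and $|\tilde u|\leq Cr$ and $|\curl\tilde u|\leq C$ on $Q$. So $|P_{r,\tau}\tilde u|\leq Cr$ on $Q$, and the only non-zero entry of its Jacobian matrix is
\[
\int\p_2\tilde u^1(rs,y_2)\chi(s)\dd s=-\frac1r\int\tilde u^2(rs,y_2)\chi'(s)\dd s-\int\curl\tilde u(rs,y_2)\chi(s)\dd s\,,
\]
which is bounded.
\end{proof}

The next lemma recovers the flatness of the velocity from that of the vorticity, without loss.

\begin{lemma}\label{l:camp}
Let $r_j=2^{-j}R$, with $0<R\leq1$. Let $\mu$ be a profile, $(\tau_j)$ a sequence of unit vectors, $Z\geq1$ and $J\in\N$. If $\gamma(r_j,\tau_j)+|\tau_j-\tau_{j+1}|\leq Z\mu_j$ for all $j\leq J$, then $\beta(r_j,\tau_j)\leq CZ\mu_j$ for all $j\leq J$.
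\end{lemma}

\begin{proof}
We first show that, for $0<\lambda\leq1/2$,
\begin{equation}\label{eq:decay}
\beta(\lambda r,\tau)\leq C\lambda\,\beta(r,\tau)+C\lambda^{-2}\gamma(r,\tau)\,.
\end{equation}
We rescale to $r=1$ and use the basis $(\tau,\tau^\perp)$. Take a layer $\ell$ and a smooth $\varpi=\varpi(y_2)$. Let $\psi\in H_0^1(Q)$ solve $\Delta\psi=\om-\varpi$ in $Q=Q(1,\tau)$, so that $\|\nabla\psi\|_{L^2}=\|\om-\varpi\|_{H^{-1}(Q)}$. Set $U=(-\int_0^{y_2}\varpi,0)$. The field $H=u-U-\nabla^\perp\psi$ has zero divergence and zero curl in $Q$, so it is harmonic, and $H=\vphi_{1/4}*H$ on $B_{3/4}$. Since $\nabla\p_1(\ell-U)=0$, on that ball
\[
|\nabla\p_1H|=\big|\nabla\p_1\vphi_{1/4}*(u-\ell-\nabla^\perp\psi)\big|\leq C\big(\|u-\ell\|_{L^2(Q)}+\|\nabla\psi\|_{L^2}\big)\,.
\]
The same bound holds for $\p_2^2H=-\p_1^2H$. Now $Q(\lambda,\tau)\subset B_{3/4}$, and the sum of $U$ and of the first order Taylor polynomial of $H$ at $0$ is a layer. Comparing $u$ with it gives \eqref{eq:decay}.

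Next, for $r\leq1/2$ and any unit vectors $\tau,\tau'$,
\begin{equation}\label{eq:rot}
\beta(r,\tau')\leq C\,\beta(2r,\tau)+C\,|\tau-\tau'|\,.
\end{equation}
Indeed, write $P_{2r,\tau}u=A(2r)y+\tilde v(y)$. Then $\p_\tau\tilde v=0$, and by \eqref{eq:proj2} the field $\tilde v$ is $C$-Lipschitz on $B_{2r}\supset Q(r,\tau')$. If $O$ is the rotation which sends $\tau'$ to $\tau$, then $A(2r)y+\tilde v(Oy)$ has constant derivative along $\tau'$. It differs from $P_{2r,\tau}u$ by at most $Cr|\tau-\tau'|$ on $B_{2r}$, and \eqref{eq:proj1} gives \eqref{eq:rot}.

Put $\beta_j=\beta(r_j,\tau_j)$. For $m\geq2$ and $j+m\leq J$, inequalities \eqref{eq:decay} and \eqref{eq:rot} and the slow variation of $\mu$ yield
\[
\frac{\beta_{j+m}}{\mu_{j+m}}\leq C\,2^{-m/2}\,\frac{\beta_j}{\mu_j}+C_mZ\,,
\]
where $C$ does not depend on $m$. We fix $m$ such that $C2^{-m/2}\leq1/2$. For $j<m$, the ratio $\beta_j/\mu_j$ is bounded by \eqref{eq:gamma}, and we conclude by induction.
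\end{proof}

\begin{lemma}\label{l:strain}
For any unit vectors $(\tau_j)_{j\geq0}$, one has
\[
\sup_{0<r\leq1}|A(r)|\leq C+C\sum_{j\geq0}\big(\beta(2^{-j},\tau_j)+|\tau_j-\tau_{j+1}|\big)\,.
\]
\end{lemma}

\begin{proof}
Let $A_j=A(2^{-j})$ and $\bar\om_j=\int\vphi_{2^{-j}}\,\om$. The linear field $S_jy:=-(\tau_j^\perp\cdot y)\tau_j$ has zero divergence and curl equal to $1$, and $S_j\tau_j=0$. Hence the matrix
\[
E_j:=A_{j+1}-A_j-(\bar\om_{j+1}-\bar\om_j)S_j
\]
is symmetric and trace-free. It follows from this and from \eqref{eq:proj1} that $|E_j|=|E_j\tau_j|\leq C\beta(2^{-j},\tau_j)$. On the other hand, $|\bar\om_j|\leq M$, and summation by parts gives
\[
\Big|\sum_{j<J}(\bar\om_{j+1}-\bar\om_j)S_j\Big|\leq2M+2M\sum_{j\geq0}|\tau_j-\tau_{j+1}|\,.
\]
This bounds $A_J-A_0$ for all $J$, and \eqref{eq:bmo} completes the proof.
\end{proof}

The last lemma of this part is a local version of the pressure estimates of \cite{F}.

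\begin{lemma}\label{l:press}
Let $2<p<+\infty$. Suppose that $u$ and $(u\cdot\nabla)u+\rho^{-1}\nabla\Pi$ are divergence-free, that $\nabla\Pi\in L^2$, and that
\[
1/M\leq\rho\leq M\,,\qquad\|\nabla\rho\|_{L^\infty}+\|u\|_{L^2}+\|\om\|_{L^p}\leq M\,.
\]
Then $\|u\|_{L^\infty\cap W^{1,p}}+\|(u\cdot\nabla)u\|_{L^2}+\|\nabla\Pi\|_{L^2}\leq C(M,p)$. If also $|\om|\leq M$ on $B(x,20)$, then $\|G\|_{C^{1/2}(B(x,8))}\leq C(M,p)$.
\end{lemma}

\begin{proof}
The bounds on $u$ and $(u\cdot\nabla)u$ follow from the Calder\'on--Zygmund, Gagliardo--Nirenberg and H\"older inequalities. Gradients are orthogonal in $L^2$ to divergence-free fields, so $\|\nabla\Pi\|_{L^2}\leq M\|(u\cdot\nabla)u\|_{L^2}$. Moreover,
\[
\Delta\Pi=\rho^{-1}\nabla\rho\cdot\nabla\Pi-\rho\,{\rm tr}\big((Du)^2\big)\,.
\]
Under the last assumption, $Du$ is bounded in $L^8(B(x,12))$, by \eqref{eq:bmo}. Interior elliptic regularity bounds $\nabla\Pi$ in $H^1(B(x,10))$, hence in $L^4(B(x,10))$. A second application bounds it in $W^{1,4}(B(x,8))\subset C^{1/2}(B(x,8))$.
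\end{proof}

\subsection{Propagation along one trajectory}

For a profile $\mu$ and $W\geq0$, the sequence $\mu[W]_j:=\min\{1,e^W\mu_j\}$ is again a profile, and
\begin{equation}\label{eq:shift}
N_{\mu[W]}(V)=N_\mu(V+W)\,.
\end{equation}

\begin{prop}\label{p:prop}
Let $(\rho,u,\nabla\Pi)$ be a smooth solution on $[0,T']$, and let $x(t)$ be a particle trajectory. Assume that, for all $t$, the $L^\infty$ norms of $u$, $\om$, $\nabla\rho$ and the $C^{1/2}$ norm of $G$ on $B(x(t),8)$ are at most $M$. Assume that $(\rho,u)(0)$ is $(M,\mu)$-layered at $x(0)$.

Then there are a constant $C_1=C_1(M)$ and a function $W\in C^1([0,T'])$, with $W(0)=0$, such that $(\rho,u)(t)$ is $(C_1,\mu[W(t)])$-layered at $x(t)$ and
\begin{equation}\label{eq:ode}
4\,|Du(t,x(t))|\leq W'(t)\leq C_1\,N_\mu\big(W(t)\big)\,.
\end{equation}
\end{prop}

\begin{proof}
We use the variable $y=x-x(t)$ and subtract $x'(t)$ from the velocity. This does not change the numbers $\beta$. It gives $u(t,0)=0$, and the equations for $\rho$ and $\om$ keep their form, with the same field $G$. The results of Subsection \ref{ss:static} apply at each time. All constants below depend only on $M$.

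\smallskip\noindent\emph{Step 1: moving squares.} With $C_0\geq4$ to be chosen, set
\[
\Lambda(t):=1+\sup_{0<r\leq1}|A(t,r)|\,,\qquad V(t):=C_0\int_0^t\Lambda\,,\qquad r_j(t):=2^{-j}e^{-V(t)}\,.
\]
The function $\Lambda$ is continuous, because the solution is smooth, and $|Du(t,0)|\leq\Lambda(t)$. Let $A_j(t)=A(t,r_j(t))$. Let $h_j$ solve $h_j'=A_jh_j$, where $h_j(0)$ is the $j$-th direction in \eqref{eq:layered} at time $0$. We define
\[
\tau_j:=h_j/|h_j|\,,\qquad Q_j:=Q(r_j,\tau_j)\,,\qquad v_j:=P_{r_j,\tau_j}u\,,\qquad\beta_j:=\beta(r_j,\tau_j)\,.
\]
The field $v_j$ is defined on all of $\R^2$. It is continuous in time, and smooth and globally Lipschitz in space.

We have $|\tau_j'|\leq\Lambda$ and, by \eqref{eq:proj2}, $r_j^{-1}|v_j|+|Dv_j|\leq C\Lambda$ on $\overline{Q_j}$, with $C$ independent of $C_0$. Consider a trajectory $y(t)$ of $v_j$, and let $\xi$ be any of the four functions $\pm y\cdot\tau_j/r_j$, $\pm y\cdot\tau_j^\perp/r_j$. At a time when $y\in\p Q_j$ and $\xi=1$, we find $\xi'\geq(C_0-C)\Lambda$. We fix $C_0$ so large that this is positive and that $|Dv_j|\leq V'$ on $Q_j$. Then a trajectory of $v_j$ which lies in $Q_j(t)$ at time $t$ lay in $Q_j(s)$ at every time $s\leq t$.

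Consequently, if $\phi$ solves $\p_s\phi+v_j\cdot\nabla\phi=0$ and $\phi(t)\in C_c^\infty(Q_j(t))$, then for $s\leq t$
\begin{equation}\label{eq:test}
\begin{gathered}
\phi(s)\in C_c^\infty(Q_j(s))\,,\qquad\|\phi(s)\|_{L^2}=\|\phi(t)\|_{L^2}\,,\\
\|\nabla\phi(s)\|_{L^2}\leq e^{V(t)-V(s)}\|\nabla\phi(t)\|_{L^2}\,.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: transport of layers.} Let $\mc D_j=\p_t+v_j\cdot\nabla$. Since $\p_{h_j}v_j=A_jh_j=h_j'$, the operators $\mc D_j$ and $\p_{h_j}$ commute. Put $G_0(t)=G(t,0)$, and solve on $\R^2$
\[
\mc D_j\ell_j=0\,,\qquad\mc D_j\varpi_j=G_0\cdot\nabla^\perp\ell_j\,,
\]
where $\ell_j(0)$ is a $\tau_j(0)$-layer and $\varpi_j(0)$ is smooth, with $\p_{\tau_j(0)}\varpi_j(0)=0$. By commutation, $\p_{h_j}\ell_j$ remains constant, and then $\p_{h_j}\varpi_j$ remains zero. Thus the quantities
\[
d_j:=r_j^{-2}\|\rho-\ell_j\|_{L^2(Q_j)}\,,\qquad\gamma_j:=r_j^{-2}\|\om-\varpi_j\|_{H^{-1}(Q_j)}
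\]
dominate $\beta_\rho(0,r_j,\tau_j)$ and $\gamma(r_j,\tau_j)$ at all times. Let also $a_j:=|\tau_j-\tau_{j+1}|$. By the assumption and \eqref{eq:gamma}, we can choose $\ell_j(0)$ and $\varpi_j(0)$ so that $(d_j+\gamma_j+a_j)(0)\leq2M\mu_j$.

The errors solve
\begin{align*}
\mc D_j(\rho-\ell_j)&=-(u-v_j)\cdot\nabla\rho\,,\\
\mc D_j(\om-\varpi_j)&=-\dive\big((u-v_j)\,\om\big)+G_0\cdot\nabla^\perp(\rho-\ell_j)+(G-G_0)\cdot\nabla^\perp\rho\,.
\end{align*}
By \eqref{eq:proj1}, the first right-hand side has norm at most $Cr_j^2\beta_j$ in $L^2(Q_j)$. The second has norm at most $Cr_j^2(\beta_j+d_j+r_j^{1/2})$ in $H^{-1}(Q_j)$; for its last term we used the Poincar\'e inequality. Note that $r_j^{1/2}\leq2^{-j/2}\leq\mu_j$. Testing the two equations against the functions $\phi$ of \eqref{eq:test}, we obtain
\begin{equation}\label{eq:evol}
e^{-3V(t)}(d_j+\gamma_j)(t)\leq(d_j+\gamma_j)(0)+C\int_0^te^{-3V}(\beta_j+d_j+\mu_j)\dd s\,.
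\end{equation}

The directions satisfy $\tau_j'=A_j\tau_j-(\tau_j\cdot A_j\tau_j)\tau_j$. Using \eqref{eq:proj1} again, we find for almost every $t$
\begin{equation}\label{eq:angles}
a_j'\leq4|A_{j+1}|\,a_j+|(A_j-A_{j+1})\tau_j|\leq V'a_j+C\beta_j\,.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} For $J\in\N$, let $Z_J:=1+\max_{j\leq J}(d_j+\gamma_j+a_j)/\mu_j$. Lemma \ref{l:camp} gives $\beta_j\leq CZ_J\mu_j$ for $j\leq J$. Hence \eqref{eq:evol} and \eqref{eq:angles} imply
\[
e^{-3V(t)}Z_J(t)\leq C+C\int_0^te^{-3V}Z_J\dd s\,.
\]
Since $t\leq V(t)$, Gr\"onwall's lemma yields $Z_J\leq Ce^{CV}$, uniformly in $J$. Therefore
\begin{equation}\label{eq:flat-t}
\forall\,j\geq0\,,\qquad d_j+\beta_j+a_j\leq Ce^{CV}\mu_j\,.
\end{equation}

We now return to dyadic scales. Fix $t$, and let $i$ be the least integer such that $2^{-i}\leq e^{-V(t)}$. At scale $2^{-k}$ we use the direction $\tau_{\max\{k-i,0\}}(t)$. Let $F_k$ be the corresponding left-hand side of \eqref{eq:layered}. By \eqref{eq:gamma} and the bound on $\nabla\rho$, we always have $F_k\leq C$. If $k<i$, then $1\leq2^{i/2}\mu_k$. If $k=j+i$ with $j\geq0$, then $r_j/2<2^{-k}\leq r_j$, so $F_k\leq4(d_j+\beta_j+a_j)$; moreover $\mu_j\leq2^{i/2}\mu_k$. As $2^i\leq2e^V$, we deduce from \eqref{eq:flat-t} that
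\[
\forall\,k\geq0\,,\qquad F_k\leq C\min\{1,e^{C_2V}\mu_k\}\,,
\]
for some $C_2\geq1$. This is the first claim, with $W:=C_2V$. Lemma \ref{l:strain} then gives $\Lambda\leq CN_\mu(W)$. Since $W'=C_0C_2\Lambda$, this proves \eqref{eq:ode}.
\end{proof}

\subsection{The regularised data}

Although \hyp{AG} is a non-linear condition, it is stable under mollification.

\begin{lemma}\label{l:moll}
Assume \hyp{A1}, \hyp{A2} and \hyp{AG}. At every $x$ such that $\nabla\rho_{0,n}(x)\neq0$, the couple $(\rho_{0,n},u_{0,n})$ is $(K',\mu)$-layered for some profile with $\mc T(\mu,|\nabla\rho_{0,n}(x)|)\geq T_0$. Here $K'=C(K+\rho^*+\|u_0\|_{L^\infty})$, and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\veps=2^{-n}$. The points $x'\in B(x,\veps)$ such that $|\nabla\rho_0(x')|\geq|\nabla\rho_{0,n}(x)|$ form a set of positive measure. Pick one at which \hyp{AG} applies, with profile $\mu$ and directions $\tau_j$. Since $L$ is non-increasing, $\mc T(\mu,|\nabla\rho_{0,n}(x)|)\geq T_0$.

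Set $\tau_j':=\tau_{\min\{j,n\}-2}$, with $\tau_{-2}=\tau_{-1}=\tau_0$. Then $|\tau'_j-\tau'_{j+1}|\leq2K\mu_j$. Let $f$ be $\rho_0$ or $u_0$, and $f_n=\vphi_\veps*f$. For $j=0,1$ we simply have $\beta_{f_n}(x,2^{-j},\tau_j')\leq C\|f\|_{L^\infty}$. For $2\leq j\leq n$, the set $Q(x,2^{-j},\tau_j')+B_\veps$ is contained in $Q(x',2^{2-j},\tau_{j-2})$. Mollification preserves layers, so
\[
\beta_{f_n}(x,2^{-j},\tau_j')\leq16\,\beta_f(x',2^{2-j},\tau_{j-2})\leq32K\mu_j\,.
\]
Finally, let $\tau=\tau_{n-2}$. For any $\tau$-layer $\ell$ we have $\nabla\p_\tau f_n=\nabla\p_\tau\vphi_\veps*(f-\ell)$. Hence $|\nabla\p_\tau f_n|\leq CK\mu_n/\veps$ on $Q(x,\veps,\tau)$. For $j>n$, inequality \eqref{eq:poinc} then gives $\beta_{f_n}(x,2^{-j},\tau)\leq CK2^{n-j}\mu_n\leq CK\mu_j$.
\end{proof}

\subsection{Closing the estimates}\label{ss:close}

\subsubsection{Bounded vorticities}
We prove item (i) of Theorem \ref{th:exist}. We drop the index $n$ from the solution and denote its flow by $\Phi_t$. The constants depend only on $M_0$ and $p_0$. Set
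\[
\theta(\de):=\de\,e^{L(\de)/4}=e^{1/4}\max\{\de,\de^{3/4}\}\,,\qquad\zeta(t):=\om(t)\circ\Phi_t-\om(0)=\int_0^t(G\cdot X)\circ\Phi_s\dd s\,.
\]
The function $\theta$ is increasing, and $\theta L$ is bounded on $]0,M_0]$. Let $T=cT_0$, with $c$ to be chosen. Suppose that, on an interval $[0,T']$ with $T'\leq T$ and $T'<T_n$,
\begin{equation}\label{eq:boot}
\|\nabla\rho(t)\|_{L^\infty}\leq\theta(M_0)+1\,,\qquad\|\zeta(t)\|_{L^{p_0}\cap L^\infty}\leq2\,.
\end{equation}
This is true for small $T'$. The bounds $\rho_*\leq\rho\leq\rho^*$ and the kinetic energy are preserved. Hence Lemma \ref{l:press} bounds $u$ in $L^\infty$ and $G$ in $L^2\cap C^{1/2}$. By Lemma \ref{l:moll}, Proposition \ref{p:prop} applies to every trajectory $\Phi_t(x)$ with $\de:=|\nabla\rho_{0,n}(x)|>0$. The constant $C_1$ does not depend on $c$, $n$ or $x$, and $\mc T(\mu,\de)\geq T_0$.

Take $c\leq1/(2C_1)$. By \eqref{eq:ode}, $\int_0^{W(t)}{\rm d}V/N_\mu(V)\leq T_0/2$. Therefore
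\begin{equation}\label{eq:clock}
W(t)\leq L(\de)\,,\qquad\frac{T_0}2\leq\int_{W(t)}^{L(\de)}\frac{{\rm d}V}{N_\mu(V)}\leq\frac{L(\de)}{N_\mu(W(t))}\,.
\end{equation}
From \eqref{eq:vort}, \eqref{eq:ode} and \eqref{eq:clock} we get, at the point $(t,\Phi_t(x))$,
\begin{equation}\label{eq:X}
|X|\leq\de\,e^{W(t)/4}\leq\theta(\de)\,,\qquad|\p_Xu|\leq C_1\,\frac{\theta(\de)L(\de)}{T_0}\leq\frac C{T_0}\,.
\end{equation}
Along the other trajectories, $X$ vanishes identically.

Let $\bar\de=\|\nabla\rho_0\|_{L^\infty}$. If $\bar\de=0$, then $X$ and $\zeta$ vanish. Otherwise, \eqref{eq:X} gives $\|\nabla\rho\|_{L^\infty}\leq\theta(\bar\de)\leq\theta(M_0)$. Applying \hyp{AG} and \eqref{eq:T-bounds} at points where $|\nabla\rho_0|$ is close to $\bar\de$, we also see that $T_0\leq L(\bar\de)$. Since $G$ is bounded in $L^2\cap L^\infty$,
\[
\|\zeta(t)\|_{L^{p_0}\cap L^\infty}\leq C\,T\,\theta(\bar\de)\leq C\,c\,L(\bar\de)\,\theta(\bar\de)\leq1\,,
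\]
provided that $c$ is small enough. Both bounds in \eqref{eq:boot} have been improved. By continuity, \eqref{eq:boot} and \eqref{eq:X} hold on $[0,T]\cap[0,T_n[\,$. Then $T_n>T$ by \eqref{eq:criterion}, and \eqref{eq:main} follows.

We record one more consequence. The number $\de'=|\nabla\rho(t,\Phi_t(x))|$ satisfies $L(\de')\geq L(\de)-W(t)$, by \eqref{eq:X}. So \eqref{eq:shift} and \eqref{eq:clock} give
\begin{equation}\label{eq:persist}
\mc T\big(\mu[W(t)],\de'\big)\geq T_0/2\,.
\end{equation}

\subsubsection{Unbounded vorticities}
We now prove the bounds of Theorem \ref{th:unbounded}. For $\veps=2^{-i}$, system \eqref{eq:E} is invariant under the change of $(\rho,u,\Pi)(t,x)$ into $(\rho,\veps^{-1}u,\veps^{-2}\Pi)(t,\veps x)$. This change decreases $|\nabla\rho_0|$. It preserves \hyp{AG}, with the same profiles, the directions $\tau_{j+i}$ and the constant $2^{i/2}K$. It shifts the index $n$ by $i$, and finitely many indices can be handled by reducing $T$. So we may assume that $r_*\geq30$.

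We run the argument above with the same assumption \eqref{eq:boot}. The constants may now depend on the bound for $\om_0$ in \hyp{A3'}. The first part of Lemma \ref{l:press} bounds $u$ in $L^\infty$. For small $T$, no particle moves by more than $1$. By \hyp{A3'} and the bound on $\zeta$, the vorticity is then bounded on $B(x,20)$, uniformly for $x\in\supp\nabla\rho(t)$. Thus Lemma \ref{l:press} and Proposition \ref{p:prop} apply along all the trajectories on which $X\neq0$. We obtain \eqref{eq:X} as before, and also $\|G\cdot X\|_{L^2\cap L^\infty}\leq C$. For small $T$ this improves \eqref{eq:boot}, and we conclude in the same way.

\section{Proof of the existence results: convergence}\label{s:conv}

\subsection{Passing to the limit}

This step follows \cite[Section 4]{F}. In the setting of either Theorem \ref{th:exist} or Theorem \ref{th:unbounded}, Subsection \ref{ss:close} and Lemma \ref{l:press} show that $\rho_n$ is bounded in $W^{1,\infty}([0,T]\times\R^2)$, that $u_n$ is bounded in $L^\infty_T(L^2\cap W^{1,p_0})$, and that $\p_tu_n$ and $\nabla\Pi_n$ are bounded in $L^\infty_T(L^2)$.

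By the Ascoli--Arzel\`a theorem, a subsequence of $(\rho_n,u_n)$ converges locally uniformly to some $(\rho,u)$. We may assume that $\nabla\rho_n$, $\nabla u_n$ and $\nabla\Pi_n$ converge weakly-$*$. Every product in the equations contains at most one weakly convergent factor, so the limit is a solution. Since $\p_{X_n}u_n=\sum_i\p_i(X_n^iu_n)$, this quantity converges to $\p_Xu$ in the sense of distributions. All the bounds pass to the limit by lower semicontinuity.

This proves Theorem \ref{th:unbounded}. Under \hyp{A3} the limit is of Yudovich type. By Theorem \ref{th:unique}, whose proof is independent of this section, the whole sequence converges. This proves item (ii) of Theorem \ref{th:exist}.

\subsection{Geometric regularity of the limit}

We prove item (iii). Fix $t$, and let $x$ be a point at which $\rho(t)$ is differentiable, with $\de=|\nabla\rho(t,x)|>0$. Apply the mean value theorem to $\rho_n(t)$ on short segments issued from $x$. Along a subsequence, we find points $x_n\to x$ such that $\de_n:=|\nabla\rho_n(t,x_n)|>0$ and $\liminf\de_n\geq\de$.

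By Proposition \ref{p:prop} and \eqref{eq:persist}, the couple $(\rho_n,u_n)(t)$ is $(C_1,\mu^{(n)})$-layered at $x_n$, with $\mc T(\mu^{(n)},\de_n)\geq T_0/2$. After a diagonal extraction, $\mu^{(n)}$ converges termwise to a profile $\mu$, and the directions converge as well. Up to a rigid motion, $\beta_f$ at a given scale is the distance from a fixed subspace of $L^2$ of a fixed square. Hence \eqref{eq:layered} passes to the limit, and $(\rho,u)(t)$ is $(C_1,\mu)$-layered at $x$.

By Fatou's lemma, $N_\mu\leq\liminf N_{\mu^{(n)}}$. Since $1/N_{\mu^{(n)}}\leq1$ and $\limsup L(\de_n)\leq L(\de)$, a second use of that lemma gives $\mc T(\mu,\de)\geq T_0/2$. The proof of Theorem \ref{th:exist} is complete.

\subsection{Proof of Corollary \ref{c:classes}}

Let $f$ be $\rho_0$ or $u_0$. By \eqref{eq:gamma} and \eqref{eq:bmo}, for $r\leq1$ we have $\beta_f(x,r,\tau)\leq C$ and $\|\nabla f\|_{L^2(Q(x,r,\tau))}\leq Cr\log(2/r)$.

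Case (a) is case (b) with $\mc F=\{X_0\}$ and $k=1$. In case (b), let $\de=|\nabla\rho_0(x)|>0$. Choose $Y\in\mc F$ with $|Y(x)|\geq\de^k/2$, and set $\tau=Y(x)/|Y(x)|$. From the identity
\[
|Y(x)|\,\p_\tau f=\p_Yf+\big(Y(x)-Y\big)\cdot\nabla f
\]
and \eqref{eq:poinc}, we get $\beta_f(x,r,\tau)\leq C\de^{-k}r^{\alpha/2}$. So the datum is $(C,\mu)$-layered at $x$, with $\mu_j=\min\{1,e^{kL(\de)}2^{-\alpha j/2}\}$. As $N_\mu(L(\de))\leq CL(\de)$, condition \hyp{AG} follows from \eqref{eq:T-bounds}.

In case (c), let $(\Delta_k)_{k\geq-1}$ be the Littlewood--Paley blocks \cite{BCD}. The numbers $c_k=2^k\|\Delta_k(\rho_0,u_0)\|_{L^\infty}$ are summable. Approximate $\Delta_kf$ by its first order Taylor polynomial if $k\leq j$, and by $0$ if $k>j$. For any fixed $\tau$, this gives $\beta_f(x,2^{-j},\tau)\leq C\sum_k2^{-|j-k|}c_k$. Hence the datum is $(C,\mu)$-layered everywhere, with the summable profile
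\[
\mu_j=\min\Big\{1\,,\,2^{-j/2}+\sum_k2^{-|j-k|/2}c_k\Big\}\,.
\]
Again \hyp{AG} follows from \eqref{eq:T-bounds}.\qed

\section{Uniqueness}\label{s:unique}

We prove Theorem \ref{th:unique}. The method is Yudovich's, as adapted in \cite[Section 5]{F}. The point is that it needs regularity of only one of the two solutions, and no information on $\p_Xu$.

Let $(\rho_2,u_2,\nabla\Pi_2)$ be of Yudovich type, and let $(\rho_1,u_1,\nabla\Pi_1)$ be any solution with the same datum. The differences $q=\rho_1-\rho_2$ and $w=u_1-u_2$ are bounded, vanish initially, and solve
\begin{align*}
\p_tq+u_1\cdot\nabla q&=-w\cdot\nabla\rho_2\,,\\
\rho_1\big(\p_tw+(u_1\cdot\nabla)w\big)+\nabla(\Pi_1-\Pi_2)&=q\,\rho_2^{-1}\nabla\Pi_2-\rho_1(w\cdot\nabla)u_2\,.
\end{align*}
Since $u_1$ has Sobolev regularity, the renormalisation theorem of \cite{DL} gives
\[
\p_t(q^2)+\dive(q^2u_1)=-2q\,w\cdot\nabla\rho_2\,,
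\]
with zero initial value. Test this equation against $\psi_R^2$, where $\psi_R$ is a cut-off function of $B_R$ with $|\nabla\psi_R|\leq C/R$. The flux term is at most $CR^{-1}\|u_1\|_{L^2}\|\psi_Rq\|_{L^2}$. Letting $R\to+\infty$, we obtain $q\in L^\infty_T(L^2)$ and $\|q(t)\|_{L^2}^2\leq C\int_0^t\|q\|_{L^2}\|w\|_{L^2}\dd s$.

All the terms of the second equation belong to $L^\infty_T(L^2)$. We multiply it by $w$, and test the mass equation for $\rho_1$ against $|w|^2$. This is legitimate, since $|w|^2\in W^{1,\infty}([0,T];L^1)\cap L^\infty_T(H^1)$. By Lemma \ref{l:press}, $\nabla\Pi_2$ is bounded. Hence the bounded function $E=\|\sqrt{\rho_1}\,w\|_{L^2}^2+\|q\|_{L^2}^2$ satisfies, for almost every $t$,
\[
E(t)\leq C\int_0^tE\dd s+C\int_0^t\!\!\int|Du_2|\,|w|^2\dd x\dd s\leq C\,p\int_0^tE^{1-1/p}\dd s\,.
\]
The last inequality holds for all large $p$, with $C$ independent of $p$. It uses the Calder\'on--Zygmund bound $\|Du_2\|_{L^p}\leq Cp$ and the boundedness of $w$. It follows that $E(t)\leq(Ct)^p$. Letting $p\to+\infty$, we get $E=0$ for $t<1/C$. Finitely many repetitions cover $[0,T]$, and the momentum equation gives $\nabla\Pi_1=\nabla\Pi_2$.\qed

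\section{Optimality of the geometric condition}\label{s:sharp}

We prove Theorem \ref{th:sharp}. For $\de\geq1$ one has $\mc T(\mu^\de,\de)\geq\mc T(\mu^1,1)$. So, under (i), every datum obeying the gauge satisfies \hyp{AG}, and Theorem \ref{th:exist} gives (ii) and (iii).

From now on we suppose that (i) fails. We construct a datum which obeys the gauge, has compactly supported vorticity, and has no Yudovich-type solution on any time interval. This disproves (iii). It also disproves (ii), by Fanelli's conditional existence theorem \cite[Theorem 2.8]{F}, recalled in Subsection \ref{ss:known}, which applies with $p_0=3$.

\subsection{A triangular system of differential inequalities}

In the construction, each scale is deformed only by the larger ones. The next lemma shows that, for monotone sequences, this still produces the growth predicted by \eqref{eq:heur}.

\begin{lemma}\label{l:cascade}
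Let $(b_j)_{J\leq j<J'}$ be positive and non-increasing. Put $f_j(V)=\min\{1,e^Vb_j\}$ and $N=\sum_{J\leq j<J'}f_j$, and assume that $N(0)\geq25$. Let $0\leq V_J\leq\dots\leq V_{J'}$ be absolutely continuous functions on $[0,T]$ such that, for some $c_0>0$,
\[
V_i'\geq c_0\sum_{J\leq j<i}f_j(V_j)\qquad\mbox{for }J\leq i\leq J'\,.
\]
Then $V_{J'}(T)\geq m$ for every $m\in\N$ such that $\ \dfrac{100}{c_0}\displaystyle\int_0^m\frac{{\rm d}V}{N(V)}\leq T$.
\end{lemma}

\begin{proof}
For a set $E$ of indices, write $f_E=\sum_{j\in E}f_j$. If $V<\tilde V$, the ratio $f_j(\tilde V)/f_j(V)$ is non-decreasing in $j$. Consequently,
\begin{equation}\label{eq:mlr}
f_E/f_{\tilde E}\ \mbox{ is non-increasing in $V$, if $E$ lies to the left of $\tilde E\neq\emptyset$.}
\end{equation}

Let $\veps=1/25$ and $N_l=N(l/2)$. We construct indices $J=i_0\leq i_1\leq\dots\leq J'$ such that, with
\[
E_l:=[i_l,i_{l+1}[\,,\qquad R_l:=[i_{l+1},J'[\,,\qquad\Sigma_m:=\sum_{l\leq m}f_{E_l}(l)\,,
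\]
one has, for all $m\geq0$,
\begin{equation}\label{eq:greedy}
\veps N_m\leq\Sigma_m\leq2\veps N_m\,,\qquad f_{R_m}(m/2)\geq N_m/2\,.
\end{equation}
We start from $\Sigma_{-1}=0$ and $R_{-1}=[J,J'[\,$. Suppose that $i_0,\dots,i_m$ have been chosen and that \eqref{eq:greedy} holds up to rank $m-1$. By \eqref{eq:mlr}, $f_{R_{m-1}}(m)\geq f_{R_{m-1}}(m/2)\geq N_m/2$. So there is a least $i_{m+1}\in[i_m,J']$ for which $\Sigma_m\geq\veps N_m$. Either $\Sigma_m=\Sigma_{m-1}$, or $\Sigma_m\leq\veps N_m+1$. In both cases $\Sigma_m\leq2\veps N_m$.

To prove the second part of \eqref{eq:greedy}, let $E_l'=\{j\in E_l:f_j(l)<1\}$. The sets $E_l\setminus E_l'$, for $l\leq m$, contain at most $\Sigma_m\leq2\veps N_m$ indices in total. For the remaining indices,
\[
f_{E_l'}(l/2)=e^{-l/2}f_{E_l'}(l)\leq2\veps\,e^{-l/2}N_l\,.
\]
If $l<m$, this is at most $4\veps e^{-l/2}f_{R_l}(l/2)$, and \eqref{eq:mlr} gives $f_{E_l'}(m/2)\leq4\veps e^{-l/2}N_m$. If $l=m$, the latter bound is immediate. Hence
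\[
\sum_{J\leq j<i_{m+1}}f_j(m/2)\leq\veps\Big(2+\frac4{1-e^{-1/2}}\Big)N_m\leq\frac{N_m}2\,,
\]
which completes the construction.

Now set $t_m=\sum_{l<m}(c_0\veps N_l)^{-1}$. We claim that $V_{i_m}(t_m)\geq m$ whenever $t_m\leq T$. This is clear for $m=0$. Suppose that it holds up to rank $m$. The functions $V_j$ are non-decreasing in time, so $V_j(t)\geq l$ for $t\geq t_m$, $l\leq m$ and $j\in E_l$. Thus $V_{i_{m+1}}'\geq c_0\Sigma_m\geq c_0\veps N_m$ for $t\geq t_m$. Since $V_{i_{m+1}}(t_m)\geq m$, the claim follows at rank $m+1$.

Finally, $N\leq e^{1/2}N_l$ on $[l/2,(l+1)/2]$. Therefore
\[
t_m\leq\frac{50\,e^{1/2}}{c_0}\int_0^{m/2}\frac{{\rm d}V}{N(V)}\leq\frac{100}{c_0}\int_0^m\frac{{\rm d}V}{N(V)}\,,
\]
and the lemma follows.
\end{proof}

\subsection{Construction of the initial datum}

For every $\de_*\in\,]0,1]$, we have $\inf_{\de\leq\de_*}\mc T(\mu^\de,\de)=0$. This is clear if $\mu^{\de_*}$ is not summable. If it is summable, then \eqref{eq:T-bounds} and the monotonicity in $\de$ bound $\mc T(\mu^\de,\de)$ from below for $\de\geq\de_*$, and the claim follows from the failure of (i).

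We choose numbers $1=\de_0\geq\de_1\geq\dots>0$ and integers $1=J_1<J_1'<J_2<\dots$ by induction. Given $\de_{n-1}$ and $J_n$, take $\de_n\leq\de_{n-1}$ such that
\[
\mc T(\mu^{\de_n},\de_n)<\min\Big\{\frac1{2n^2}\,,\,\frac1{4J_n+100}\Big\}\,.
\]
By \eqref{eq:T-bounds}, $N_{\mu^{\de_n}}(0)>2J_n+50$. So the first $J_n$ terms make up at most half of $N_{\mu^{\de_n}}(V)$, for every $V$. By dominated convergence, there is $J_n'>J_n$ such that the function $N^{(n)}(V):=\sum_{J_n\leq j<J_n'}\min\{1,e^V\mu_j^{\de_n}\}$ satisfies
\begin{equation}\label{eq:blocks}
N^{(n)}(0)\geq25\,,\qquad\int_0^{L(\de_n)}\frac{{\rm d}V}{N^{(n)}(V)}\leq\frac1{n^2}\,.
\end{equation}
We then set $s_n:=2^{-J_n'-2}$, and define $J_{n+1}$ by $2^{-J_{n+1}}=s_n^2$.

Put $b_j=\mu_j^{\de_n}$ if $J_n\leq j<J_n'$, and $b_j=0$ for the other indices. Let $\om_0$ be odd in $x_1$ and in $x_2$. In the first quadrant, we set
\[
\om_0(x):=-\min\Big\{1\,,\,b_j\Big(\frac{x_1}{x_2}\Big)^{1/4}\Big\}\qquad\mbox{if }\ 2^{-j-1}<x_1\leq2^{-j}\,,\quad0<x_2<x_1\,,\quad j\geq1\,,
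\]
and $\om_0=0$ elsewhere. Let $u_0$ be its Biot--Savart field. It belongs to $L^2$, because $\om_0$ is bounded, has compact support and has zero mean. The density is
\[
\rho_0(x):=1+\sum_{n\geq1}\de_n\max\big\{0\,,\,s_n-\big||x_1|-2s_n\big|\big\}\,.
\]
Assumptions \hyp{A1}, \hyp{A2} and \hyp{A3} hold, for any $p_0$.

\begin{lemma}
The datum $(\rho_0,u_0)$ obeys the gauge.
\end{lemma}

\begin{proof}
Up to a null set, $\nabla\rho_0(x)\neq0$ means that $s_n<|x_1|<3s_n$ for some $n$, and then $|\nabla\rho_0(x)|=\de_n$. At such a point we use the direction $\tau=(0,1)$ at all scales, so that $\beta_{\rho_0}=0$. By Lemma \ref{l:camp} and \eqref{eq:gamma}, centred at $x$, it is enough to prove that
\begin{equation}\label{eq:check}
\|\om_0\|_{L^2(Q(x,r,\tau))}\leq C\,r\,\mu_j^{\de_n}\qquad\mbox{for }r=2^{-j}\,,\ j\geq0\,.
\end{equation}
The vorticity vanishes on $\{s_n^2<|y_1|\leq4s_n\}$. This settles the case $r\leq s_n/2$.

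If $r\geq s_n$, the square lies in $\{|y_1|<4r\}$. On the slab $\{2^{-i-1}<|y_1|\leq2^{-i}\}$, the $L^2$ norm of $\om_0$ is at most $Cb_i2^{-i}$. For $\max\{j-2,0\}\leq i<J_n'$, the properties of the gauge give $b_i\leq\mu_i^{\de_n}\leq2\mu_j^{\de_n}$. So these slabs contribute at most $Cr\mu_j^{\de_n}$. The slabs with $i\geq J_{n+1}$ contribute at most $Cs_n^2\leq Cr^2\leq Cr\mu_j^{\de_n}$. This proves \eqref{eq:check}.
\end{proof}

\subsection{Proof of non-existence}

Suppose that this datum has a Yudovich-type solution on $[0,T]$. The constants $C$ below may depend on the norms of this solution. They remain valid when $T$ is decreased, which we do freely.

\subsubsection{The velocity near the origin}
By Theorem \ref{th:unique}, the solution inherits the symmetries of the datum with respect to the two axes. The velocity is log-Lipschitz. It has a unique measure-preserving flow $\Phi_t$, which is H\"older continuous together with its inverse, and along which the equations for $\rho$ and $\om$ can be integrated (see \cite[Chapter 3]{BCD} and \cite{DL}). The flow preserves the origin, the half-axes and the quadrants.

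By symmetry $G(t,0)=0$, so Lemma \ref{l:press} gives $|G(t,x)|\leq C|x|^{1/2}$. Integrating \eqref{eq:vort} along the flow, we find $\nu>0$ such that
\begin{equation}\label{eq:baro}
\big|\om(t,x)-\om_0(\Phi_t^{-1}(x))\big|\leq C|x|^\nu\qquad\mbox{for }|x|\leq1\,.
\end{equation}
For $0<r\leq1$, define
\[
I(t,r):=\frac4\pi\int_{\{r<|y|<1,\ y_1>0,\ y_2>0\}}\frac{y_1y_2}{|y|^4}\,\big|\om_0(\Phi_t^{-1}(y))\big|\dd y\,.
\]
By symmetry, the matrix $A(t,r)$ is diagonal. By the Biot--Savart law, its first entry is the integral of $\om$ against the kernel $-\frac1{2\pi}\,\p_1\p_2(\vphi_r*\log|\cdot|)$. This kernel is $O(r^{-2})$ on $B_r$, and it equals $y_1y_2/(\pi|y|^4)$ outside $B_r$, because $\vphi$ is radial. The regions $|y|<r$ and $|y|>1$ give bounded contributions, since $\om\in L^p\cap L^\infty$. So does the error \eqref{eq:baro}. Hence
\[
\big|A(t,r)-I(t,r)\,{\rm diag}(-1,1)\big|\leq C\,.
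\]
Let $0<x_2\leq x_1\leq1$. Apply \eqref{eq:LL} with $r=x_1$ and $y=x$, first with $y'=0$ and then with $y'=(x_1,0)$. We obtain
\begin{equation}\label{eq:KS}
|u^1+I(t,x_1)\,x_1|\leq Cx_1\,,\qquad|u^2-I(t,x_1)\,x_2|\leq Cx_2\Big(1+\log\frac{x_1}{x_2}\Big)\,.
\end{equation}
The first inequality also holds for $x_2=0$.

We use the coordinates $k=\log_2(1/x_1)$ and $z=\log(x_1/x_2)$, and put $S(t,k)=I(t,2^{-k})/\log2$. The function $S$ is non-negative. It is non-decreasing and $1$-Lipschitz in $k\geq0$, since $|\om_0|\leq1$. By \eqref{eq:KS}, the trajectories in the region $\{k\geq0,\ z\geq0\}$ satisfy, for some constant $C_*$,
\begin{equation}\label{eq:kz}
|k'-S(t,k)|\leq C_*\,,\qquad z'\leq-S(t,k)+C_*(1+z)\,.
\end{equation}
We decrease $T$ so that $(1/8+C_*T)e^T<1/2$ and $e^{C_*T}<2$.

\subsubsection{Growth of the deformation}
For $a\geq0$, let $\kappa(t,a)$ solve $\p_t\kappa=S(t,\kappa)$, with $\kappa(0,a)=a$. Since $S$ is non-negative and non-decreasing in $k$, the function $\kappa(t,a)-a$ is non-negative, and non-decreasing in both variables. For integers $j\geq1$, set
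\[
V_j(t):=\frac{\kappa(t,j)-j}8\,,\qquad D_j(t):=\Big\{\big|k-\kappa(t,j+\tfrac12)\big|<\tfrac18\,,\ 1<z<2\Big\}\,.
\]
We claim that
\begin{equation}\label{eq:fill}
|\om_0\circ\Phi_t^{-1}|\geq\min\{1,b_je^{V_j(t)}\}\qquad\mbox{on }D_j(t)\,.
\end{equation}
Follow backwards the trajectory $(k(s),z(s))$ of a point of $D_j(t)$. As long as it stays in the region $\{k\geq0,\ z\geq0\}$, the first inequality in \eqref{eq:kz} and Gr\"onwall's lemma give
\[
\big|k(s)-\kappa(s,j+\tfrac12)\big|<\tfrac12\,,\qquad\mbox{hence}\qquad k(s)>\kappa(s,j)\geq1\,.
\]
The second inequality in \eqref{eq:kz} then gives
\[
1+z(s)\geq e^{-C_*T}\Big(2+\int_s^tS\big(s',\kappa(s',j)\big)\dd s'\Big)>1+4\big(V_j(t)-V_j(s)\big)\,.
\]
So the trajectory never reaches the boundary of the region. At time $0$, it satisfies $j<k(0)<j+1$ and $z(0)>4V_j(t)$. The definition of $\om_0$ now yields \eqref{eq:fill}.

The sets $D_j(t)$ are pairwise disjoint, because their centres in the variable $k$ are at distance at least $1$ from each other. They are dilates of one fixed set, so the integral of $y_1y_2/|y|^4$ over each of them is the same positive number. If $j<i$, then $D_j(t)\subset\{2^{-\kappa(t,i)}<|y|<1\}$. Therefore, with an absolute constant $c_0>0$,
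\[
V_i'=\frac18\,S\big(t,\kappa(t,i)\big)\geq c_0\sum_{1\leq j<i}\min\{1,b_je^{V_j}\}\,.
\]

We apply Lemma \ref{l:cascade} on the block $[J_n,J_n']$, with $m=\lceil nL(\de_n)\rceil\leq2nL(\de_n)$. Since $N^{(n)}$ is non-decreasing, \eqref{eq:blocks} gives $\int_0^m{\rm d}V/N^{(n)}(V)\leq2/n$. Hence
\begin{equation}\label{eq:large}
V_{J_n'}(T)\geq nL(\de_n)\qquad\mbox{for all }n\geq200/(c_0T)\,.
\end{equation}

\subsubsection{The gradient of the density}
Consider the particle issued from $(2s_n,0)$, for which $k(0)=J_n'+1$. It stays on the axis and carries the density $1+\de_ns_n$, while the density at the origin remains equal to $1$. The first inequality in \eqref{eq:kz} holds on the axis too, and gives
\[
k(T)\geq\kappa(T,J_n'+1)-1\geq J_n'+8V_{J_n'}(T)\,.
\]
At time $T$, the distance of this particle from the origin is thus at most $4s_n\exp(-V_{J_n'}(T))$. By \eqref{eq:large}, for all large $n$,
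\[
\|\nabla\rho(T)\|_{L^\infty}\geq\frac{\de_n}4\,e^{nL(\de_n)}\geq\frac{e^n}4\,.
\]
This contradicts the Lipschitz continuity of $\rho(T)$, and completes the proof of Theorem \ref{th:sharp}.\qed

{\small
\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri, J.-Y. Chemin: \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}. Arch. Rational Mech. Anal. \textbf{127} (1994), 159--181.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier analysis and nonlinear partial differential equations}. Springer, Heidelberg, 2011.

\bibitem{BHI} R. Bianchini, L. E. Hientzsch, F. Iandoli: \emph{Strong ill-posedness in $L^\infty$ of the 2d Boussinesq equations in vorticity form and application to the 3d axisymmetric Euler equations}. arXiv:2303.16167.

\bibitem{Ch} J.-Y. Chemin: \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}. Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 517--542.

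\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente, L. Mart\'inez-Zoroa: \emph{Vorticity blow-up for the 2D incompressible non-homogeneous Euler equations with uniform $C^{1,\sqrt{4/3}-1-\varepsilon}$ force}. arXiv:2605.29866.

\bibitem{CC} A. D. D. Craik, W. O. Criminale: \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier--Stokes equations}. Proc. Roy. Soc. London Ser. A \textbf{406} (1986), 13--26.

\bibitem{D} R. Danchin: \emph{On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}. J. Differential Equations \textbf{248} (2010), 2130--2170.

\bibitem{DF} R. Danchin, F. Fanelli: \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}. J. Math. Pures Appl. \textbf{96} (2011), 253--278.

\bibitem{DL} R. J. DiPerna, P.-L. Lions: \emph{Ordinary differential equations, transport theory and Sobolev spaces}. Invent. Math. \textbf{98} (1989), 511--547.

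\bibitem{Do} H. Dong: \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}. Arch. Ration. Mech. Anal. \textbf{205} (2012), 119--149.

\bibitem{EJ} T. M. Elgindi, I.-J. Jeong: \emph{Ill-posedness for the incompressible Euler equations in critical Sobolev spaces}. Ann. PDE \textbf{3} (2017), Paper No. 7.

\bibitem{EM} T. M. Elgindi, N. Masmoudi: \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}. Arch. Ration. Mech. Anal. \textbf{235} (2020), 1979--2025.

\bibitem{F12} F. Fanelli: \emph{Conservation of geometric structures for non-homogeneous inviscid incompressible fluids}. Comm. Partial Differential Equations \textbf{37} (2012), 1553--1595.

\bibitem{F25} F. Fanelli: \emph{Geometric blow-up criteria for the non-homogeneous incompressible Euler equations in 2-D}. arXiv:2502.10024.

\bibitem{F} F. Fanelli: \emph{Yudovich theory under geometric regularity for density-dependent incompressible fluids}. arXiv:2506.23365.

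\bibitem{HH} Z. Hassainia, T. Hmidi: \emph{On the inviscid Boussinesq system with rough initial data}. J. Math. Anal. Appl. \textbf{430} (2015), 777--809.

\bibitem{HHZ} T. Hmidi, H. Houamed, M. Zerguine: \emph{Rigidity aspects of singular patches in stratified flows}. arXiv:2111.07404.

\bibitem{J} P. W. Jones: \emph{Rectifiable sets and the traveling salesman problem}. Invent. Math. \textbf{102} (1990), 1--15.

\bibitem{KS} A. Kiselev, V. \v Sver\'ak: \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}. Ann. of Math. \textbf{180} (2014), 1205--1220.

\bibitem{So} J. Soler: \emph{Euler vortex patches beyond Dini regularity}. arXiv:2612.27154.

\bibitem{Su} I. Suleiman: \emph{A well-posedness theory for the 2D inhomogeneous incompressible Euler equations and a class of global-in-time solutions}. arXiv:2610.30096.

\bibitem{T} T. Tao: \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}. Internat. Math. Res. Notices (2001), no. 6, 299--328.

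\bibitem{Yud} V. I. Yudovich: \emph{Non-stationary flows of an ideal incompressible fluid}. Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\bibitem{Blow} \emph{Finite-time blow-up of smooth solutions to the two-dimensional inhomogeneous incompressible Euler equations}. Preprint, arXiv:2612.20340.

\end{thebibliography}
}

\end{document}
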